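# An exact Takens theorem for continuous observables, without injectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutman proved that, for an injective map of a $d$-dimensional compact metric space $X$ with few periodic points, $2d+1$ delays of a generic continuous observable embed $X$. We give necessary and sufficient conditions for $N$ delays to reconstruct the dynamics, for every map with zero-dimensional fibres. For a scalar observable, Gutman's periodic point condition is necessary, and the exact number of delays is $\dim(X\times X)+1$, which can be smaller than $2d+1$. For arbitrary continuous maps with fibres of dimension at most $k$, we prove a reconstruction theorem with $m>2k$ observables. With $m\le 2k$ observables, generic reconstruction can fail even with infinitely many delays.

## 1. Introduction

Maps are continuous, a compactum is a compact metric space, and $\dim$ is covering dimension, with $\dim\emptyset=-1$. Let $T:X\to X$ be a map of a nonempty compactum. We write:

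- $d=\dim X$;
- $H_p$ for the set of points of least period $p$, and $P_n=H_1\cup\dots\cup H_n$;
- $\dim T=\sup_z\dim T^{-1}(z)$;
- $\Sigma$ for the set of points with at least two preimages, and $e=\max(0,\dim\Sigma)\le d$.

A map of compacta is *light* if its fibres have dimension at most $0$. Equivalently, it is constant on no connected set with more than one point.

For an observable $h\in C(X,\mathbb R^m)$, the delay map is
$$\Phi^N_h(x)=\big(h(x),h(Tx),\dots,h(T^{N-1}x)\big).$$
For $m,N\ge1$ and $s\ge 0$ put
$$\mathcal R(m,N,s)=\{h\in C(X,\mathbb R^m):\ \Phi_h^N(x)=\Phi_h^N(y)\Rightarrow T^sx=T^sy\}.$$
Thus $h\in\mathcal R(m,N,s)$ means that $N$ observations determine the state at time $s$. If $s=0$ or $T$ is injective, this says that $\Phi^N_h$ is an embedding. For $s=N-1$ it is the conclusion of Takens' theorem for smooth endomorphisms [T2].

The set $\mathcal R(m,N,s)$ grows with $s$. It is a $G_\delta$ in the supremum norm, because $\{(x,y):T^sx\neq T^sy\}$ is $\sigma$-compact. So it is dense if and only if it is comeagre. All our results hold equally for $[0,1]^m$-valued observables, since $C(X,(0,1)^m)$ is open and dense in $C(X,[0,1]^m)$ and $(0,1)^m\cong\mathbb R^m$.

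### Previous results

The following are the topological versions of Takens' theorem [T1] for a fixed map $T$, with $d<\infty$.

- **Gutman [Gu].** If $T$ is injective and $\dim P_n<n/2$ for $n\le2d$, then $\mathcal R(1,2d+1,0)$ is comeagre.
- **Gutman–Qiao–Szabó [GQS] and Gutman–Levin–Meyerovitch [GLM]** treat vector observables and group actions. For one injective map, [GLM] shows that $\mathcal R(m,N,0)$ is comeagre if $2d<mN$ and $2\dim P_n<mn$ for $n<N$. These bounds are optimal for the worst spaces of a given dimension.
- **Achigar–Artigue–Monteverde [AAM].** If $T$ is locally injective and $\dim P_n<n/2$ for $n\le 2d$, then $\mathcal R(1,2d+1,2d)$ is comeagre.
- **Kato [K1, K2].** The same conclusion holds if the set of periodic points has dimension at most $0$ and $T$ is *doubly 0-dimensional*: it is light and sends closed zero-dimensional sets to zero-dimensional sets. Kato also allows non-consecutive sampling times, which we do not consider.

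The recent shift embedding theorems of Meyerovitch [M] and Shi [Sh] concern a different problem, namely infinite observation sequences of invertible systems.

### New results

Our condition on periodic points is

**(Per)** For each $p\le N$: $\ \dim(H_p\times H_p)<mp$ if $p$ is odd, and $2\dim H_p<mp$ if $p$ is even.

**Theorem A.** *Let $T$ be light and $m,N\geq1$. The following are equivalent.*

1. *$\mathcal R(m,N,s)$ is dense for some $s\geq 0$.*
2. *$\dim(X\times X)<mN$ and (Per) holds.*

*When they hold, $\mathcal R(m,N,\lfloor e/m\rfloor)$ is comeagre.*

**Corollary.** *Let $T$ be injective, or more generally light with $\dim\Sigma\le0$. Then $\Phi_h^N$ is an embedding for generic $h\in C(X,\mathbb R)$ if and only if*
$$N>\dim(X\times X)\qquad\text{and}\qquad \dim P_n<n/2\ \text{ for all } n\le N .$$

The number $\dim(X\times X)$ is $2d$ or $2d-1$. The second value occurs for every $d\ge2$, and such spaces are called *Boltyanskii compacta*. Under exactly Gutman's hypotheses, the least number of delays for generic embedding is therefore $2d$ on Boltyanskii compacta and $2d+1$ on all others.

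The next two theorems deal with maps that need not be light.

**Theorem B.** *Let $\dim T\le k$ and $m>2k$. Suppose that (Per) holds and*
$$\dim(X\times X)+2k(N-1)<mN. \tag{1}$$
*Then $\mathcal R(m,N,s)$ is comeagre for $s=\min\{N-1,\lfloor e/(m-2k)\rfloor\}$.*

If $d<\infty$ and $m>2k$, then (1) holds for all large $N$. The threshold $m>2k$ is exact.

**Theorem C.** *For each $k\ge1$ there is a surjective map $T:X\to X$ without periodic points, with $\dim X=\dim T=k$, having the following property. For each $m\le2k$ there is a nonempty open set of $h\in C(X,\mathbb R^m)$ for which some $x,y$ satisfy*
$$h(T^ix)=h(T^iy)\ \text{ for all } i\ge0,\qquad \inf_{i\ge0}\operatorname{dist}(T^ix,T^iy)>0 .$$

In particular, for scalar observables, Theorem A fails if one-dimensional fibres are allowed.

Besides proving necessity and lowering the number of delays, Theorem A improves the earlier results in three ways.

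*It covers more maps.* Locally injective maps and doubly 0-dimensional maps are light, but there are many other light maps. For example, let $T:[0,1]\to[0,1]$ be monotone on no interval. It is light, and $\dim P_n\le0$ because $T$ is injective on $P_n$. So $\mathcal R(1,3,1)$ is comeagre. This map is not locally injective. Nor is it doubly 0-dimensional: the points $t$ where $T(t)$ equals $\max_{[0,t]}T$ or $\min_{[0,t]}T$ form a closed zero-dimensional set whose image is $T([0,1])$.

*It recovers an earlier state.* For $m=1$ we recover $T^dx$ rather than $T^{2d}x$. The time $\lfloor e/m\rfloor$ cannot be lowered in general (Section 6).

*It allows larger periodic sets.* Let $B$ be a three-dimensional Boltyanskii compactum, and let $T$ cyclically permute three copies of $B$. Then $\mathcal R(2,3,0)$ is comeagre, although the condition $2\dim P_3<3m$ of [GLM] fails.

We do not claim that the bound (1) on $N$ is optimal when $k>0$.

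The main device is Lemma 1. It approximates an observable by one that takes its values from finitely many functions of a *later* state. A single perturbation, depending only on that later state, then puts all of these branches in general position at once. The same lemma proves necessity.

## 2. Results quoted from dimension theory

We use the subspace theorem, the countable closed sum theorem and the product inequality freely. The sets $H_p$ are locally closed, hence locally compact and $\sigma$-compact. Below, $A$ and $B$ are compacta.

**(D1)** [HW] If there is a light map $A\to B$, then $\dim A\le\dim B$.

**(D2)** [HW] Every map from $A$ to a Euclidean space can be approximated by maps with image in a finite union of affine subspaces of dimension at most $\dim A$. If the maps omitting $0$ are dense in $C(A,\mathbb R^n)$, then $\dim A<n$.

**(D3)** (Bockstein theory, see [D].) $\dim(A\times A)\ge2\dim A-1$. By the sum theorem this extends to $\sigma$-compact spaces.

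Write $A\parallel_n B$ if the pairs of maps with disjoint images are dense in $C(A,\mathbb R^n)\times C(B,\mathbb R^n)$.

**(D4)** (Dranishnikov–West [DW].) If $A\parallel_nB$, then $\dim(A\times B)<n$.

**(D5)** (Dranishnikov–Repovš–Shchepin [DRS], Spież [Sp].) If $\dim(A\times B)<n=\dim A+\dim B$, then $A\parallel_nB$.

Both (D4) and (D5) are also contained in the main theorem of [L]. They underlie the known non-dynamical case $T=\mathrm{id}$, $N=1$ of Theorem A.

**(D6)** (Pasynkov [P]; see [TV].) If $A,B$ are finite-dimensional and $f:A\to B$ has fibres of dimension at most $k$, then there is $g:A\to\mathbb R^k$ such that $(f,g):A\to B\times\mathbb R^k$ is light.

## 3. Two approximation lemmas

The first lemma is a lattice analogue of Katětov's description of light maps by analytic subrings (see [GJ, Ch. 16]).

**Lemma 1.** *Let $\pi:A\to B$ be a map of compacta, and let $\gamma:A\to\mathbb R^\ell$, $\ell\ge0$, be a map such that $(\pi,\gamma)$ is light. A* branch *is a map $u\circ\pi+L\circ\gamma$, with $u\in C(B,\mathbb R^n)$ and $L:\mathbb R^\ell\to\mathbb R^n$ linear. Call $f\in C(A,\mathbb R^n)$* finitely branched *if there are branches $f_1,\dots,f_q$ with*
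$$f(a)\in\{f_1(a),\dots,f_q(a)\}\quad\text{for all } a\in A.$$
*Then finitely branched maps are dense in $C(A,\mathbb R^n)$.*

*Proof.* A map whose coordinates are finitely branched is finitely branched, so we may take $n=1$. The finitely branched functions form a vector space that contains the constants and is closed under $\max$ and $\min$. By the lattice version of the Stone–Weierstrass theorem, it suffices to separate two points $a\ne a'$.

The function
$$\delta(z)=\operatorname{dist}(\pi z,\pi a)+\sum_{i=1}^\ell|\gamma_i(z)-\gamma_i(a)|$$
is finitely branched, so we are done if $\delta(a')>0$.

Otherwise $a$ and $a'$ both lie in $\delta^{-1}(0)$. This is a fibre of $(\pi,\gamma)$, hence a zero-dimensional compactum. Cover it by disjoint open subsets $O\ni a$ and $O'\ni a'$ of $A$. By compactness there is $\eta>0$ with $\{\delta\le\eta\}\subset O\cup O'$. Put
$$f=1_O\cdot\max(\eta-\delta,0).$$
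This function is continuous on each of the open sets $O$, $O'$ and $\{\delta>\eta\}$, which cover $A$. At every point it equals $\eta-\delta$ or $0$, so it is finitely branched. Finally $f(a)=\eta$ and $f(a')=0$. ∎

**Lemma 2.** *Let $E$ be a finite-dimensional real vector space with subspaces $E_1,E_2,W$, where $E=E_1+E_2$ and $\dim W\le\ell$. Let $B_1,B_2$ be nonempty compacta. Assume one of the following.*

- **(G1)** $\dim B_1+\dim B_2+\ell<\dim E$.
- **(G2)** $E_1=E_2=E$ *and* $\dim(B_1\times B_2)+\ell<\dim E=\dim B_1+\dim B_2+\ell$.

*Then*
$$\mathcal O_W=\{(u_1,u_2):\ u_1(b_1)+u_2(b_2)\notin W\text{ for all }b_1\in B_1,\ b_2\in B_2\}$$
*is open and dense in $C(B_1,E_1)\times C(B_2,E_2)$.*

*Proof.* Openness follows from compactness.

Assume (G1). By (D2), after a small perturbation, $u_1(B_1)+u_2(B_2)+W$ lies in a finite union of proper affine subspaces of $E$. Choose small $a_1\in E_1$ and $a_2\in E_2$ with $a_1+a_2$ outside this union. Then $(u_1-a_1,u_2-a_2)\in\mathcal O_W$.

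Assume (G2). Enlarge $W$ to dimension $\ell$ and write $E=W\oplus W'$. Apply (D5) to the $W'$-components of $u_1$ and $-u_2$. ∎

## 4. Proof of Theorem B

By (1), $d$ is finite. By (1) and (D3),
$$2d+2k(N-1)\le mN. \tag{2}$$
Using (Per) and (D3) for $p\le N$, and (2) for $p>N$, we get
$$2\dim H_p\le mp\ \text{ for all } p,\ \text{ with equality only if } p \text{ is odd and } p\le N. \tag{3}$$
By (D6), fix $g:X\to\mathbb R^k$ such that $(T,g)$ is light. If $k=0$, then $g$ is trivial.

Say that $h$ *separates* $K\subset X\times X$ if $\Phi^N_h(x)\ne\Phi^N_h(y)$ for all $(x,y)\in K$. For compact $K$ this is an open condition on $h$.

Let $t(x,y)$ be the number of $i\in\{0,\dots,N-1\}$ with $T^ix\ne T^iy$. These are exactly the indices $i<t(x,y)$. Since $s\le N-1$, every $h$ that separates $\Omega=\{(x,y):t(x,y)>s\}$ belongs to $\mathcal R(m,N,s)$. As in [Gu], we use the Baire theorem to reduce to compact pieces of $\Omega$.

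### Step 1. Localization

Following [GLM], we sort pairs by their coincidence pattern. Consider the $2N+2$ maps
$$(x,y)\mapsto T^ix,\qquad (x,y)\mapsto T^iy\qquad(0\le i\le N).$$
The *pattern* of a pair records which of these maps agree at that pair. It determines $t$. The pairs with a given pattern form a locally closed set. Hence $\Omega$ is a countable union of nonempty compact sets $K$, on each of which any two of these maps either coincide or have disjoint images. It suffices to show that the observables separating one such $K$ are dense.

Fix $(x,y)\in K$. Put $x_i=T^ix$, $y_i=T^iy$, $t=t(x,y)$, $\tau=\min(t,N-1)$, and
$$S_1=\{x_0,\dots,x_\tau\},\qquad S_2=\{y_0,\dots,y_\tau\},\qquad S=S_1\cup S_2 .$$
For $v\in S$ define $\xi_v:K\to X$ by $\xi_{x_i}(x',y')=T^ix'$ and $\xi_{y_i}(x',y')=T^iy'$. By the choice of $K$, these maps are well defined, the compact sets $A_v=\xi_v(K)$ are pairwise disjoint, and
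$$\xi_{Tv}=T\circ\xi_v\quad\text{whenever } v,Tv\in S. \tag{4}$$
In particular, if $v$ lies on a periodic orbit of length $p$ contained in $S$, then $A_v\subset H_p$, so $T$ is injective on $A_v$.

Define the linear map
$$D:(\mathbb R^m)^S\to(\mathbb R^m)^t,\qquad D(a)=(a_{x_i}-a_{y_i})_{0\le i<t},$$
and let $E$ be its image. Then $h$ separates $K$ if and only if
$$D\big((h(\xi_vz))_{v\in S}\big)\ne0\quad\text{for all } z\in K. \tag{5}$$

### Step 2. Blocks

A *block* is a set $V\subset S$ with a *root* $o\in V$ such that every $v\in V$ reaches $o$ under iteration of $T$ without leaving $V$. Let $n_v\ge0$ be least with $T^{n_v}v=o$. Call $v\in V$ *free* if $v\ne o$ and $v$ lies on no periodic orbit contained in $V$. The *weight* of the block is
$$w(V)=\dim A_o+k\cdot\#\{\text{free points of }V\}.$$

If $S_1\cap S_2=\emptyset$, then $t=N$. In this case we use the two blocks $V_1=S_1$ and $V_2=S_2$, with roots $o_1=x_{N-1}$ and $o_2=y_{N-1}$.

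Otherwise $x_i=y_j$ for some $i,j\le\tau$. If $i\ge j$, then $x_\tau=y_{j+\tau-i}\in S_2$, so $S$ is a block with root $y_\tau$. If $i<j$, then $x_\tau$ is a root in the same way. In this case we use the single block $V_1=S$, with this root $o_1$, and put $V_2=\emptyset$.

For $c=1,2$ set
$$B_c=A_{o_c},\qquad \pi_c=\xi_{o_c}:K\to B_c,\qquad E_c=D\big((\mathbb R^m)^{V_c}\big),$$
where vectors indexed by $V_c$ are extended by zero. If $V_2=\emptyset$, let $B_2$ be a point, $\pi_2$ be constant, $E_2=0$ and $w(V_2)=0$. Finally, let $\gamma:K\to\mathbb R^\ell$ list the maps $g\circ\xi_v$ for all free $v$. Then $E=E_1+E_2$ and
$$\dim B_1+\dim B_2+\ell=w(V_1)+w(V_2).$$

### Step 3. The perturbation

*Claim 1. If these data satisfy (G1) or (G2), then the observables separating $K$ are dense.*

For $v\in V_c$ put $\pi_v=T^{n_v}:A_v\to B_c$. Let $\gamma_v$ list the maps $g\circ T^i|_{A_v}$ for those $i<n_v$ for which $T^iv$ is free. By (4), $\pi_v\circ\xi_v=\pi_c$, and the coordinates of $\gamma_v\circ\xi_v$ are among those of $\gamma$.

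The map $(\pi_v,\gamma_v)$ is light. To see this, suppose it is constant on a nonempty connected set $J\subset A_v$. Then $T^{n_v}J$ is a point. Assume that $i<n_v$ and that $T^{i+1}J$ is a point. If $T^iv$ is free, then the light map $(T,g)$ is constant on the connected set $T^iJ$. If $T^iv$ is not free, it lies on a periodic orbit in $V_c$, so $T$ is injective on $A_{T^iv}\supset T^iJ$. In both cases $T^iJ$ is a point. By downward induction, $J$ is a point.

Let $h\in C(X,\mathbb R^m)$ and $\varepsilon>0$. By Lemma 1, choose maps $f_v:A_v\to\mathbb R^m$ within $\varepsilon$ of $h|_{A_v}$ and finitely branched with respect to $(\pi_v,\gamma_v)$.

Let $\alpha$ run over the finitely many ways of choosing one branch of each $f_v$. Composing the chosen branches with the $\xi_v$ and applying $D$ gives a map on $K$ of the form
$$F_\alpha=u_1^\alpha\circ\pi_1+u_2^\alpha\circ\pi_2+L_\alpha\circ\gamma,$$
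with $u_c^\alpha\in C(B_c,E_c)$ and $L_\alpha:\mathbb R^\ell\to E$ linear. For every $z\in K$ there is an $\alpha$ with $D\big((f_v(\xi_vz))_v\big)=F_\alpha(z)$.

Let $W_\alpha$ be the image of $L_\alpha$. By Lemma 2, the finite intersection of translates
$$\bigcap_\alpha\big(\mathcal O_{W_\alpha}-(u_1^\alpha,u_2^\alpha)\big)$$
is dense, so it contains arbitrarily small pairs $(\varphi_1,\varphi_2)$. Fix linear right inverses $\sigma_c:E_c\to(\mathbb R^m)^{V_c}$ of $D$, and define
$$f_v'(a)=f_v(a)+\big(\sigma_c\varphi_c(\pi_va)\big)_v\qquad(v\in V_c,\ a\in A_v).$$
For $z\in K$ and the corresponding $\alpha$,
$$D\big((f'_v(\xi_vz))_v\big)=(u_1^\alpha+\varphi_1)(\pi_1z)+(u_2^\alpha+\varphi_2)(\pi_2z)+L_\alpha\gamma(z).$$
This vector lies outside $W_\alpha$, so it is nonzero.

Take $\varphi_1,\varphi_2$ so small that each $f'_v$ is within $2\varepsilon$ of $h|_{A_v}$. The sets $A_v$ are disjoint and closed. By the Tietze theorem, the $f'_v$ have a common extension to $X$ within $2\varepsilon$ of $h$. This extension satisfies (5), which proves Claim 1.

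### Step 4. The dimension count

It remains to verify (G1) or (G2).

*Claim 2. Let $t=N$ and let $V$ be one of the nonempty blocks $V_c$. Then $2w(V)\le m|V|$. Equality is possible only if*

- *(a) $V$ is a periodic orbit of odd length at most $N$, or*
- *(b) $V$ contains no periodic orbit and $|V|=N$.*

Suppose $V$ contains a periodic orbit, of length $p$. That orbit passes through the root $o$, so it is unique and $A_o\subset H_p$. There are $|V|-p$ free points. By (3),
$$2w(V)\le mp+2k(|V|-p)=m|V|-(m-2k)(|V|-p).$$
Since $m>2k$, the equality $2w(V)=m|V|$ forces $|V|=p$ and $2\dim H_p=mp$. This gives (a).

Suppose $V$ contains no periodic orbit. It contains $S_1$ or $S_2$, which must then have $N$ distinct points, so $|V|\ge N$. By (2),
$$2w(V)\le2d+2k(|V|-1)\le m|V|-(m-2k)(|V|-N).$$
Here equality forces (b). This proves Claim 2.

**Case 1: $t<N$.** Since $s<t\le N-1$, we have $s=\lfloor e/(m-2k)\rfloor$, and hence $(m-2k)t>e$. There is one block, with root $x_t=y_t$. Since $x_{t-1}\ne y_{t-1}$, we have $B_1\subset\Sigma$. There are at most $2t$ free points. Therefore
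$$w(S)\le e+2kt<mt .$$

We show that $\dim E=mt$. In the real vector space with basis $\{[z]:z\in X\}$, put $r_i=[x_i]-[y_i]$. The linear map $T_*$ induced by $T$ sends $r_i$ to $r_{i+1}$, and $r_{t-1}\ne0=r_t$. Suppose $\sum_{i<t}\lambda_ir_i=0$ and $j$ is least with $\lambda_j\neq0$. Applying $T_*^{\,t-1-j}$ gives $\lambda_jr_{t-1}=0$, a contradiction. So $r_0,\dots,r_{t-1}$ are independent. In each of the $m$ coordinates they are the rows of $D$, so $D$ is onto. Thus (G1) holds.

**Case 2: $t=N$ and $S_1\cap S_2\ne\emptyset$.** The kernel of $D$ consists of the vectors that are constant on the components of the graph on $S$ with edges $x_iy_i$, $i<N$. Each component has at least two vertices. Hence
$$\dim E\ge m\lceil|S|/2\rceil.$$

Alternative (b) cannot hold for $V=S$. It would give $S_1=S_2$, so that $y=x_i$ and $x=y_j$ with $i,j\ge1$, and the orbit of $x$ would be a periodic orbit in $S$. By Claim 2, either $2w(S)<m|S|$, or $2w(S)=m|S|$ and $|S|$ is odd. Either way $w(S)<\dim E$, so (G1) holds.

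**Case 3: $S_1\cap S_2=\emptyset$.** Now $D$ is injective on each $(\mathbb R^m)^{S_c}$, so $m|S_c|=\dim E_c\le\dim E$. By Claim 2,
$$w(S_1)+w(S_2)\le\tfrac m2\big(|S_1|+|S_2|\big)\le\dim E .$$
If either inequality is strict, (G1) holds.

Otherwise $E_1=E_2=E$, both blocks have the same size $n\le N$, $\dim E=mn$, and both blocks attain equality in Claim 2.

- If $n=N$, then $\ell\le2k(N-1)$, and (1) gives $\dim(B_1\times B_2)+\ell<mn$.
- If $n<N$, both blocks are periodic orbits of odd length $n$. Then $\ell=0$ and $B_1,B_2\subset H_n$, and (Per) gives the same inequality.

Thus (G2) holds. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem A and the Corollary

The implication 2 ⇒ 1 and the last assertion of Theorem A follow from Theorem B with $k=0$.

For 1 ⇒ 2, suppose that $T$ is light and $\mathcal R(m,N,s)$ is dense. We may assume $s\ge N$. All iterates of $T$ are light. If $K$ is a compact set of pairs with $T^sx\ne T^sy$, then the observables separating $K$ form an open dense set. Put
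$$X^*=\{x:\ x,Tx,\dots,T^{N-1}x\text{ are distinct}\},$$
an open subset of $X$.

**Lemma 3.** *Let $(Y,n)$ be $(X^*,N)$, or $(H_p,p)$ with $p\le N$. Then $\dim(Y\times Y)<mn$.*

*Proof.* Let
$$G=\{(x,y)\in Y\times Y:\ T^ix\ne T^jy\text{ for all }0\le i,j\le s\}.$$
This set is open in the locally compact space $Y\times Y$. Each of its points has a compact neighbourhood $A_1\times A_2\subset G$ such that the $2n$ sets $T^iA_c$ ($0\le i<n$, $c=1,2$) are pairwise disjoint. We show that $A_1\parallel_{mn}A_2$.

For $x,y\in Y$, the equations $\Phi^N_h(x)=\Phi^N_h(y)$ and $\Phi^n_h(x)=\Phi^n_h(y)$ are equivalent. Hence
$$\mathcal G=\{h:\ \Phi_h^n(A_1)\cap\Phi_h^n(A_2)=\emptyset\}$$
is open and dense.

Let $F_c\in C(A_c,\mathbb R^{mn})$ for $c=1,2$. Apply Lemma 1 with $\pi=T^{n-1}:A_c\to X$ and $\ell=0$. After a small perturbation, each $F_c$ is finitely branched, with branches of the form
$$(u_0,\dots,u_{n-1})\circ T^{n-1},\qquad u_i\in C(X,\mathbb R^m).$$

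Let $\alpha$ be a choice of one branch of $F_1$ and one branch of $F_2$. There is an observable $h_\alpha$ such that $\Phi^n_{h_\alpha}$ equals the chosen branch on $A_c$, for both $c$. Indeed, set $h_\alpha=u_i\circ T^{n-1-i}$ on $T^iA_c$, using the $u_i$ of the branch chosen for $F_c$, and extend by the Tietze theorem.

Choose an arbitrarily small $h\in\bigcap_\alpha(\mathcal G-h_\alpha)$. Given $(a_1,a_2)\in A_1\times A_2$, there is an $\alpha$ with
$$F_c(a_c)+\Phi_h^n(a_c)=\Phi^n_{h_\alpha+h}(a_c)\qquad(c=1,2).$$
These two values differ, because $h_\alpha+h\in\mathcal G$. So $F_1+\Phi^n_h|_{A_1}$ and $F_2+\Phi^n_h|_{A_2}$ have disjoint images, and $A_1\parallel_{mn}A_2$. By (D4) and the sum theorem, $\dim G<mn$.

Now let $R=(Y\times Y)\setminus G$. Each section $R_x=\{y:(x,y)\in R\}$ lies in a finite union of fibres of iterates of $T$, so $\dim R_x\le0$. Applying (D1) to the first projection on compact subsets of the $\sigma$-compact set $R$ gives $\dim R\le\dim Y$.

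We also have $\dim Y<mn$. This is clear if $\dim Y\le0$. If $\dim Y>0$, then $R_x\ne Y$ for every $x\in Y$. So every $x$ has a neighbourhood $U$ in $Y$ with $U\times\{y\}\subset G$ for some $y$, and therefore $\dim Y\le\dim G<mn$.

Thus $Y\times Y$ is the union of the $\sigma$-compact sets $G$ and $R$, both of dimension less than $mn$. The sum theorem finishes the proof. ∎

**Condition (Per).** Lemma 3 gives the condition for odd $p$. Let $p=2q\le N$. Each point of $H_p$ has a compact neighbourhood $A$ in $H_p$ with $A,TA,\dots,T^{p-1}A$ pairwise disjoint. Since $T$ is injective on $H_p$, we have $T^sx\neq T^s(T^qx)$ for $x\in A$. So a dense set of observables $h$ separates $\{(x,T^qx):x\in A\}$. For such $h$ the map
$$F_h:A\to\mathbb R^{mq},\qquad F_h(x)=\big(h(T^ix)-h(T^{i+q}x)\big)_{0\le i<q}$$
omits $0$, because $F_h(x)=0$ implies $h(T^ix)=h(T^{i+q}x)$ for all $i\ge0$.

The operator $h\mapsto F_h$ is continuous, and it maps onto $C(A,\mathbb R^{mq})$ by the Tietze theorem. So the maps omitting $0$ are dense in $C(A,\mathbb R^{mq})$, and $\dim A<mq$ by (D2). Hence $2\dim H_p<mp$.

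**The dimension of $X\times X$.** If $N=1$, then $X^*=X$ and Lemma 3 applies directly. Let $N\ge2$, and let $Q=X\setminus X^*$, a compact set. The light map $T^{N-1}$ sends $Q$ into $P_{N-1}$. By (D1), Lemma 3 and (D3),
$$\dim Q\le\dim P_{N-1}\le m(N-1)/2,\qquad \dim X^*\le mN/2 .$$
Hence $\dim X\le mN/2$ and $\dim(Q\times X)<mN$. Since
$$X\times X=(X^*\times X^*)\cup(Q\times X)\cup(X\times Q),$$
Lemma 3 and the sum theorem give $\dim(X\times X)<mN$. This proves Theorem A. ∎

**Proof of the Corollary.** Here $m=1$ and $e=0$, so we only need to rewrite (Per). For odd $p$, the inequality $\dim(H_p\times H_p)<p$ gives $2\dim H_p\le p$ by (D3), and hence $2\dim H_p<p$ by parity. The converse follows from the product inequality. So (Per) says that $\dim H_p<p/2$ for all $p\le N$. Since $\dim P_n=\max_{p\le n}\dim H_p$, this is the stated condition. ∎

## 6. Sharpness

### Proof of Theorem C

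Let $I=[-1,1]$, and let $Z=Z_1\sqcup Z_2$ be a disjoint union of two Cantor sets. Every nonempty compactum is a continuous image of the Cantor set. So there is a map $\theta:Z\to Z\times I^k$ with $\theta(Z_1)=\theta(Z_2)=Z\times I^k$. Let $\Lambda$ be the group of $2$-adic integers, and define
$$X=Z\times I^k\times\Lambda,\qquad T(z,u,a)=(\theta(z),a+1).$$
Then $T$ is surjective, has no periodic points, and $\dim X=\dim T=k$.

Put $X_c=Z_c\times I^k\times\Lambda$. Define $h_0:X\to\mathbb R^k\times\mathbb R^k$ by $h_0(z,u,a)=(u,0)$ on $X_1$ and $h_0(z,u,a)=(0,u)$ on $X_2$.

First let $m=2k$, and let $\|h-h_0\|<1/2$, using the maximum norm on $\mathbb R^{2k}$. Consider the compact set
$$K=\{(x,y)\in X_1\times X_2:\ x,y\text{ have the same }\Lambda\text{-coordinate and }h(x)=h(y)\}.$$

Let $x',y'\in X$ have the same $\Lambda$-coordinate $a+1$. Choose $z_1\in Z_1$ and $z_2\in Z_2$ with $x'=(\theta(z_1),a+1)$ and $y'=(\theta(z_2),a+1)$. The map
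$$F:I^{2k}\to\mathbb R^{2k},\qquad F(u,v)=h(z_1,u,a)-h(z_2,-v,a),$$
is within $1$ of the identity. By Brouwer's theorem, $\mathrm{id}-F:I^{2k}\to I^{2k}$ has a fixed point, and this point is a zero of $F$. Hence $(x',y')\in(T\times T)(K)$.

It follows that $K\ne\emptyset$ and $K\subset(T\times T)(K)$. The decreasing compact sets $\bigcap_{i=0}^n(T\times T)^{-i}K$ are therefore nonempty. Take $(x,y)$ in their intersection. Then $h(T^ix)=h(T^iy)$ for all $i\geq0$, while the two orbits stay in the disjoint compact sets $X_1$ and $X_2$.

If $m<2k$, take any $h$ at distance less than $1/2$ from the first $m$ coordinates of $h_0$. Append the remaining coordinates of $h_0$ and apply the case just proved. ∎

### The time $\lfloor e/m\rfloor$ cannot be lowered

This extends the argument of [AAM, Proposition 2.5]. Let $Tx=2x$ on $X=\mathbb R^d/\mathbb Z^d$. Then $e=d$, and Theorem A applies whenever $mN>2d$. Suppose $j=\lfloor d/m\rfloor\ge1$, and put $b=(2^{-j},0,\dots,0)$.

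Take a small closed $d$-cube $A$ around a point with irrational first coordinate. The $2j$ sets $T^iA$ and $T^i(A+b)$, $0\le i<j$, are then pairwise disjoint, and $T^j$ is injective on $A$. So the operator sending $h$ to
$$x\mapsto\big(h(T^ix)-h(T^i(x+b))\big)_{0\le i<j}$$
maps $C(X,\mathbb R^m)$ continuously onto $C(A,\mathbb R^{mj})$.

Since $mj\le\dim A$, by (D2) this map has a zero $x$ for every $h$ in some nonempty open set. As $T^jx=T^j(x+b)$, the points $x$ and $x+b$ then give the same observations at all times. But $T^{j-1}x\ne T^{j-1}(x+b)$. Hence $\mathcal R(m,N,j-1)$ is not dense for any $N$.
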